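# Surface critical exponents at a uniaxial Lifshitz point: two-loop and large-n results for surfaces perpendicular to the axial direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semi-infinite $n$-vector model is studied at a uniaxial Lifshitz point, with the surface perpendicular to the axis of competing interactions. The magnetic surface exponents of the ordinary and special transitions, and the surface crossover exponent, are obtained to second order in $\epsilon=9/2-d$. Earlier analytic work had reached first order at the ordinary transition and mean-field level at the special one. The special transition is governed by a different fixed point from that of a parallel surface. For the three-dimensional ANNNI model the new term moves the summed series for $\beta_1$ at the ordinary transition from 0.31 to 0.63, against a Monte Carlo value of 0.618(5). The scaling limit at $n=\infty$ is solved exactly in three dimensions and gives $\beta_1=2-\sqrt5/2$.

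## I. Introduction

One bulk critical point supports several surface universality classes [1]. Weak surface couplings lead to the ordinary transition, and strong ones let the surface order first. The special transition separates the two regimes.

At a uniaxial Lifshitz point [2] the orientation of the surface matters too, because the correlation lengths along and across the axial direction diverge with different exponents, $\nu_\parallel$ and $\nu_\perp$. The standard example is the axial next-nearest-neighbor Ising (ANNNI) model [3]. Its bulk exponents are known to second order in $\epsilon=9/2-d$ [4] and from simulations [5].

Semi-infinite systems were first treated in mean-field theory [6]. Pleimling [7] then estimated their surface exponents by Monte Carlo methods. He found that the exponents depend on the orientation at the ordinary transition, saw no such dependence at the special transition, and called for a renormalization group analysis of the latter.

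Three of the four cases have since been analysed. For surfaces parallel to the axis, Diehl, Gerwinski and Rutkevich [8] treated the ordinary transition to order $\epsilon^2$. Diehl and Rutkevich [9] treated the special one to order $\epsilon$, and expected the two orientations to differ there too. For perpendicular surfaces, Diehl, Shpot and Prudnikov [10] constructed the field theory and solved the ordinary transition to order $\epsilon$. To my knowledge no second-order result exists for this orientation, and no analytic result beyond mean-field theory exists for its special transition. Recent work on boundaries in higher-derivative theories [11] uses conformal invariance, which is absent here.

In this paper I treat both transitions of the perpendicular surface to order $\epsilon^2$, for all $n$. The main results are Eqs. (15), (21), (26) and (29). Two new constants are given as explicit double integrals and evaluated by a hand quadrature. All other surface contributions are found analytically.

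Section II presents the model and the method. Sections III and IV deal with the ordinary and the special transition, and Section V with the limit $n\to\infty$. The last Section compares the results with the simulations.

## II. Model and method

At the Lifshitz point the Hamiltonian is

$$
\mathcal H=\int d^Dr\int_0^\infty dz\left[\tfrac12(\nabla_r\phi)^2+\tfrac12(\partial_z^2\phi)^2+\frac{u_0}{4!}|\phi|^4\right],\qquad D=d-1, \tag{1}
$$

together with surface terms $\phi^2$, $\phi\,\partial_z\phi$ and $(\partial_z\phi)^2$ [10]. Dimensional regularization is used throughout.

A scale-invariant Gaussian boundary condition leaves free one of $\phi,\partial_z^3\phi$ and one of $\partial_z\phi,\partial_z^2\phi$, as in the isotropic theories of Ref. [11]. The surface operator $\partial_z^i\phi\,\partial_z^j\phi$ has eigenvalue $3-i-j$ under rescaling of $z$. The four choices $(2,3)$, $(1,3)$, $(0,2)$, $(0,1)$ of free derivatives therefore have 0, 1, 2 and 3 relevant $O(n)$-invariant perturbations, and no marginal one. The ordinary transition needs no surface tuning and the special transition needs one, so

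$$
\text{ordinary: }\phi=\partial_z\phi=0,\qquad \text{special: }\phi=\partial_z^2\phi=0. \tag{2}
$$

The ANNNI model confirms this assignment. Let $J_s$ and $J_b$ be the surface and bulk couplings and $m_j$ the layer magnetizations. At the mean-field Lifshitz point the quadratic free energy is proportional to

$$
(17-16J_s/J_b)\,m_1^2+(m_2-2m_1)^2+\sum_{j\ge2}(m_{j-1}-2m_j+m_{j+1})^2 .
$$

It loses stability at $J_s/J_b=17/16$, with the linear zero mode $m_j=j$.

Near the surface, $\phi(r,z)\approx f(z)\,\mathcal O(r)$, where $\mathcal O$ is the leading surface operator. At the fixed point $f\propto z^s$. The Gaussian value is $s_0=2$ at the ordinary and $s_0=1$ at the special transition. Scaling gives

$$
\beta_1=\beta+\nu_\parallel s,\qquad \gamma_1=\gamma-\nu_\parallel s,\qquad \gamma_{11}=\gamma-\nu_\parallel(1+2s). \tag{3}
$$

Write $y=|z-z'|$, $Z=z+z'$ and $q=\sqrt{p/2}$, where $p$ is the momentum along the surface. The free propagator $G(r;z,z')$ has the Fourier transform

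$$
\hat G=\frac{E(qy)-R}{8q^3},\qquad E(w)=e^{-w}(\cos w+\sin w),
$$
$$
R_{\rm ord}=e^{-qZ}(2\cos qy-\cos qZ+\sin qZ),\qquad R_{\rm sp}=E(qZ). \tag{4}
$$

The first term is the bulk propagator $G_b$. The ordinary case is Eq. (35) of Ref. [10]. I use the abbreviations

$$
a=\frac{n+2}{6},\qquad x=\frac{n+2}{n+8},\qquad \ell=\frac\pi2-\ln2 .
$$

Define $F$ by $\int d^Dr\,G_b^2=Fy^{-1+2\epsilon}$. Momentum integrals then become

$$
\int_p\frac{(\cdots)}{(8q^3)^2}=\frac{F}{N}\int_0^\infty dq\,q^{-2\epsilon}(\cdots),\qquad N=\tfrac34\,4^\epsilon\,\Gamma(1-2\epsilon)\left[1-\tfrac13\ell\epsilon+O(\epsilon^2)\right]. \tag{5}
$$

At $\epsilon=0$, $F$ equals the normalization factor of Ref. [4], so the minimal-subtraction results of that paper apply. They are $u_0F=\mu^\epsilon[u+(a+1)u^2/\epsilon+\dots]$ and, from its Eq. (60),

$$
u^*=(1-x)\,\epsilon\,(1+B\epsilon),\qquad B=\frac{4(5n+22)J_u-(n+2)(j_\phi/2-j_\sigma/48)}{(n+8)^2}. \tag{6}
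$$

Here $J_u=0.3839$, $j_\phi=1.643$ and $j_\sigma=1.3394$. At $\epsilon=0$ the last constant obeys $\int d^Dr\,G_b^3=F^2j_\sigma y^{-5}$.

To two loops the self-energy consists of the tadpole, the double tadpole and the sunset graph. Let $\int$ denote $\int d^Dr\int_0^\infty dz'$ at $z=1$, and define $t_0$, $t_1$, $U$ and $Q$ by

$$
G(0;z,z)=F\,t\,z^{-4+2\epsilon},\qquad t=t_0(1+t_1\epsilon+\dots),
$$
$$
\int G^2z'^{-4+2\epsilon}=F\left(\frac1\epsilon+t_1+U\right),\qquad \int G^3z'^{s_0}=3F^2t\left(\frac1\epsilon+t_1+Q\right). \tag{7}
$$

Both poles come from $G_b^2$ at $z'\to z$. Terms of order $\epsilon$ in the brackets are not needed.

Following the idea of Bray and Moore [12], I determine $f$ from the Dyson equation near the surface. The region $z'\sim z$ gives $\int dz'\,\Gamma(z,z')f(z')=0$, with $\Gamma$ the two-point vertex at $p=0$. The region $z'\gg z$ gives terms of order $z^{3s_0}$, which belong to cubic surface operators and do not mix with the terms of order $z^{s_0-4}$.

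Put $g=u_0Fz^{2\epsilon}$, $T=at$, $P(s)=s(s-1)(s-2)(s-3)$ and $f=z^{s_0}(1+f_1g+f_2g^2)$. The three graphs have weights $a$, $-a^2$ and $-a/3$, so

$$
P(s_0+2\epsilon)f_1=-T,\qquad P(s_0+4\epsilon)f_2=T\left[(a+1)\left(\frac1\epsilon+t_1\right)+aU+Q-f_1\right]. \tag{8}
$$

Field renormalizations drop out of

$$
z\partial_z\ln f=s_0+2\epsilon f_1g+2\epsilon(2f_2-f_1^2)g^2 . \tag{9}
$$

The renormalization of the axial length scale affects this expression only at order $u^3$. On substituting $g=u+(a+1)u^2/\epsilon$, all poles cancel. At $u=u^*$ Eq. (9) equals $s$, and through order $\epsilon^2$ the result can be written as

$$
P(s)+A=0,\qquad A=xt_0\epsilon\left\{1+\epsilon\left[B-xU-(1-x)Q\right]\right\}. \tag{10}
$$

As a check, consider a usual critical point with a Dirichlet surface. There $P=-s(s-1)$, $t_0=-1/2$, $U=1/2$, $Q=0$ and $B=3(3n+14)/(n+8)^2$. Equation (10) then reproduces the known two-loop exponent $\eta_\parallel=2s+\eta$ [13].

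## III. The ordinary transition

Equations (4) and (5) give

$$
t_0=-9,\qquad t_1=-\tfrac{11}3+\tfrac29(\pi-\ln2).
$$

The value of $t_0$ agrees with Ref. [10].

For the double tadpole, let $\Pi(\xi)=F^{-1}\int d^Dr\,G^2(r;1,\xi)$ with $\xi<1$. At $\epsilon=0$ this equals $\frac43\int dq\,(E-R)^2$, a rational function:

$$
\frac{\Pi}{\xi^4}=\frac1{1-\xi}+\frac5{3(1+\xi)}+\frac{2(1-\xi)}{3(1+\xi^2)}+\frac{4+4\xi-2\xi^2}{3(4+\xi^4)}+\frac{16}{3(1+2\xi+2\xi^2)} .
$$

The range $z'>1$ is mapped onto $\xi=1/z'$. Let FP mean that the integral is cut off at a distance $\delta$ from its ends, after which $\ln\delta$ and negative powers of $\delta$ are dropped. Then

$$
t_1+U={\rm FP}\!\int_0^1\Pi\,(\xi^{-4}+\xi^3)\,d\xi=-\frac72+2\ln2+\frac{4\pi}3,\qquad U=\frac16+\frac{10}9(\pi+2\ln2). \tag{11}
$$

I treat the sunset graph for both transitions at once. Split $G^3$ into $G_b^3$ and the remainder. The regularized integral of $|1-z'|^{-5+4\epsilon}z'^{s_0}$ over the whole line vanishes. The half-line integral is thus minus the integral over $z'<0$, and $G_b^3$ contributes $-(-1)^{s_0}F^2j_\sigma/12$.

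The remainder is singular only at $r\to0$, where it behaves as $3FtG_b^2$. By Parseval's formula, $\int dy\,G_b^2$ is a standard moment of the squared Bessel function $K_{D/2-1}$. This gives

$$
\int_{r<\delta}d^Dr\int_{-\infty}^\infty dy\,G_b^2=\frac{F\delta^\epsilon}{\epsilon}\,\frac{2^{2-D}\,\Gamma(\frac74-\epsilon)\Gamma(1-\frac\epsilon2)\Gamma(\frac14)}{\sqrt\pi\,N\,\Gamma(\frac32-\frac\epsilon2)}=F\delta^\epsilon\left(\frac1\epsilon-\frac13-\gamma_E-\frac{2\ell}3+\dots\right),
$$

where $\gamma_E$ is Euler's constant.

For $r>\delta$ one may set $\epsilon=0$. Fourier transforming the powers of $q$ gives $G=2Fr^{-2}S(z/\sqrt r,z'/\sqrt r)$. The function $S$ follows from $E-R$ on replacing each exponential $e^{-qw}$ by

$$
\mathcal F(w)=\sum_{j\ge0}\frac{\Gamma(\frac34)\Gamma(1+\frac j4)}{\Gamma(\frac{3-j}4)}\frac{(-w)^j}{j!}=\frac12\int_0^\infty\frac{b\,e^{-bw^2/8}}{(1+b^2)^{5/4}}\,db,\qquad|\arg w|\le\frac\pi4. \tag{12}
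$$

With $S_b(y)={\rm Re}[(1+i)\mathcal F(y+iy)]$, the two cases are

$$
S_{\rm sp}=S_b(y)-S_b(Z),\qquad S_{\rm ord}=S_b(y)-{\rm Re}\left[2\mathcal F(Z+iy)-(1-i)\mathcal F(Z+iZ)\right].
$$

Now take $r^{-1/2}$ and $z'r^{-1/2}$ as integration variables, rename them $z$ and $z'$, and symmetrize. The three pieces add up to

$$
Q=c-t_1+\frac{C\,I}{3t_0}-\frac{(-1)^{s_0}j_\sigma}{36t_0},\qquad I={\rm FP}\!\iint_{z,z'>0,\ Z<M}\tfrac12zz'Z\,[S^3-S_b(y)^3]\,dz\,dz'. \tag{13}
$$

Here FP removes the term proportional to $\ln M$ as $M\to\infty$, and

$$
c=2\ln2-\tfrac13-\gamma_E-\tfrac23\ell=-0.10935,\qquad C=\frac{\sqrt2\,\Gamma(1/4)}{\pi\,\Gamma(7/4)}=1.77583 .
$$

The integrand is entire, so the trapezoidal rule on integer $z,z'$ is well suited to it. Table I lists its sums at fixed $Z\le12$. The tail follows from the expansion $\mathcal F=32w^{-4}(1-480w^{-4}+\dots)$.

There are two Euler–Maclaurin corrections at the edges. The subtracted term contributes $\sum_{y\in\mathbb Z}S_b(|y|)^3(1/120-y^2/24)=-0.026$. The term $S^3$ contributes $252^{-1}\int z(-2S_b')^3dz=0.007$ to leading order at the special transition. At the ordinary transition it vanishes to seventh order at the edges, and its effect on $Q$ is negligible. One finds

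$$
Q_{\rm ord}=-0.06(1). \tag{14}
$$

The error is an estimate, not a bound. As a test, the same rule gives $Q_{\rm sp}=0.995$, while the exact value derived below is $0.998$.

Solving Eq. (10) near $s=2$ gives $s=2+A/2-A^2/8$, that is,

$$
\boxed{s_{\rm ord}=2-\frac92x\epsilon-\frac92x\epsilon^2\left[B+x\left(\frac{25}{12}-\frac{10}9(\pi+2\ln2)\right)-(1-x)Q_{\rm ord}\right]+O(\epsilon^3).} \tag{15}
$$

For $n=1$ this reads $s_{\rm ord}=2-1.5\,\epsilon+0.69(1)\,\epsilon^2$.

## IV. The special transition

Here Eqs. (4) and (5) give

$$
t_0=1,\qquad t_1=-\frac{11}3-\frac{2\ell}3,\qquad \Pi=\frac{2\xi^2}{1-\xi^2}+\frac{4\xi^2}{3(1+\xi^2)} .
$$

The finite-part integral in Eq. (11) now equals $-31/6-2\ell/3$, so $U=-3/2$.

Because the propagator has image form, $Q$ can be found exactly. Extend the $z'$ integral to the whole line. The pure bulk term vanishes, leaving

$$
\int G^3z'=-3\int d^Dr\int_{-\infty}^\infty dz'\,z'\,G_b^2(r,1-z')\,G_b(r,1+z').
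$$

Let $L(p,k)$ be the Fourier transform of $G_b^2$. Define $\tau$ by $\int_p(p^2+k^4)^{-1}=\tau|k|^{3-2\epsilon}$, put $\tau'=(2\epsilon-3)\tau/4$, and write

$$
M_j=\int_p\frac{L(p,1)}{(p^2+1)^j},\qquad M_1=\frac{\tau\tau'}{2\pi}\left(\frac1\epsilon+J_1\right),\qquad M_2=\frac{\tau'^2}{2\pi}\left(\frac1\epsilon+J_2\right).
$$

The Fourier transform of $|k|^{3-\delta}$ at distance 2 is $3\Omega(\delta)/(8\pi)$, where $\Omega(\delta)=2^\delta\Gamma(4-\delta)\cos(\pi\delta/2)/6$. Writing $z'=(1+z')-1$ and using the convolution theorem, one obtains

$$
\int G^3z'=\frac{9\,\Omega(4\epsilon)}{8\pi}\left(M_1+\frac{8M_2}{3-4\epsilon}\right),\qquad Ft=-\frac{3\tau\,\Omega(2\epsilon)}{8\pi}.
$$

Since $\Omega(4\epsilon)=\Omega(2\epsilon)^2+O(\epsilon^2)$, it follows that

$$
Q_{\rm sp}=\tfrac23+2J_2-J_1. \tag{16}
$$

Let $V$ be the $D$-dimensional two-loop vacuum integral with squared masses $m_i=k_i^4$. Then $M_1$ and $M_2$ are the integrals $\int dk_2/2\pi$ of $V$ and of $-\partial V/\partial m_1$, taken at $k_1=1$ and $k_1+k_2+k_3=0$. At $D=7/2$ the standard integration-by-parts identity [14] reads

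$$
\Delta\frac{\partial V}{\partial m_1}=\frac{m_1-m_2-m_3}2V+\frac{3\tau_1}{4m_1}\left[(m_1-m_2+m_3)\tau_2+(m_1+m_2-m_3)\tau_3\right]-\frac32\tau_2\tau_3, \tag{17}
$$

where $\tau_i=\tau|k_i|^3$ and $\Delta=\sum m_i^2-2\sum_{i<j}m_im_j$.

Scale the three $|k_i|$ to $1,\vartheta,1-\vartheta$ and put $v=\vartheta(1-\vartheta)$. Then $\Delta=16v^2(1-v)$, and Eq. (17) with its permutations yields

$$
8v(1-v)\frac{dV}{dv}-(4-6v)V=3\tau^2(2-v+v^2).
$$

The homogeneous solution behaves as $v^{1/2}$ and is excluded, because $V$ has a finite slope at $\vartheta=0$. Hence

$$
V=\tau^2\left[-\tfrac32(1-v)+\tfrac12v^2H\right],\qquad H={}_2F_1(1,\tfrac54;\tfrac52;v). \tag{18}
$$

The poles of $M_1$ and $M_2$ come from the region $|k_2-k_3|>2\Lambda$ with $\Lambda$ large. This region also cancels $\ln\Lambda$ and the positive powers of $\Lambda$ in the rest of the integral. In the rest, the three choices of the largest $|k_i|$ combine to give

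$$
\pi M_1:\ \int_{1/(\Lambda+1/2)}^{1/2}\frac{1-4v+2v^2+v^4}{v^4}\,V\,d\vartheta,\qquad
\pi M_2:\ \tau^2\int_{1/(\Lambda+1/2)}^{1/2}\left[\frac9{16v}+\frac3{16}+\frac{(1-v)H}{32}\right]d\vartheta . \tag{19}
$$

The second integrand is $-\sum_i\partial V/\partial m_i$. In the first integral, the polynomial part of $V$ has zero finite part. The other part is reduced by the identity

$$
\frac H2\left(\frac1{v^2}-\frac4v+2+v^2\right)=\frac{(1-v)H}{40}-\frac3{20}(1-4v)\left(1+\frac1v-\frac2{v^2}\right)-\frac{d}{d\vartheta}\frac{(1-2\vartheta)(1-v)^2(2+v)H}{10v},
$$

which follows from $4v(1-v)H'+(6-5v)H=6$.

Let $Y=\int_0^1(1-v)H\,d\vartheta$. Termwise integration gives $Y=0.90998$. The two finite parts in (19) are $\tau^2(Y-14)/80$ and $\tau^2(6+Y)/64$, so $J_1=(14-Y)/30$ and $J_2=(6+Y)/18=0.38389$. The constant $J_2$ fixes the simple pole of the bulk two-loop vertex graph and is therefore $J_u$. Its value agrees with Ref. [4]. Equation (16) becomes

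$$
Q_{\rm sp}=\tfrac{13}5J_u=0.9981 . \tag{20}
$$

Near $s=1$, Eq. (10) gives $s=1-A/2+A^2/8$, and so

$$
\boxed{s_{\rm sp}=1-\frac12x\epsilon-\frac12x\epsilon^2\left[B+\frac54x-\frac{13}5(1-x)J_u\right]+O(\epsilon^3).} \tag{21}
$$

To obtain the crossover exponent $\Phi$, add the relevant surface term $\frac\lambda2(\partial_z\phi)^2$. The second boundary condition becomes $\partial_z^2\phi=\lambda\,\partial_z\phi$. To first order in $\lambda$,

$$
G\to G-\lambda G_1,\qquad \hat G_1=e(z)e(z'),\qquad e(z)=\frac{e^{-qz}\sin qz}{2q^2}.
$$

Likewise $f\to f+\frac\lambda2h$, with $h=z^2(1+h_1g+h_2g^2)$. At the fixed point $h\propto z^{s+\Phi/\nu_\parallel}$.

The new tadpole is $G_1(0;z,z)=F\rho\,z^{-3+2\epsilon}$, with $\rho=\frac{10}3(1+\rho_1\epsilon)$ and $\rho_1=-3+2\ell/15$. The double tadpole also requires $\Pi_1(\xi)=F^{-1}\int d^Dr\,GG_1$. This function vanishes at $\xi=0$, and at $\epsilon=0$ Eq. (5) gives

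$$
\frac32\frac{d\Pi_1}{d\xi}=\frac{1+\xi}{1+\xi^2}-\frac2{1+\xi}+\frac{4-4\xi-2\xi^2}{4+\xi^4}+\frac{2\xi}{1+2\xi+2\xi^2}.
$$

For small $\xi$ one has $\hat G(1,\xi)=e(1)\xi+O(\xi^3)$ and $e(\xi)=\xi/(2q)-\xi^2/2+\dots$. For all $\epsilon$, therefore, $\Pi$ contains the term $\rho\xi^2$ and $\Pi_1$ contains $-\rho\xi^3/2$. These terms produce surface poles. The finite parts are the FP integrals of $\Pi(\xi^{-3}+\xi^2)$ and $\Pi_1(\xi^{-4}+\xi^2)$, which gives

$$
X_1\equiv\frac1F\int G^2z'^{-3+2\epsilon}=\frac1\epsilon+\frac\rho{2\epsilon}-\frac{32}9+\frac{2\ell}3,\qquad
X_2\equiv\frac1F\int GG_1z'^{-4+2\epsilon}=-\frac\rho{4\epsilon}-\frac{11\ell}{18}. \tag{22}
$$

For the sunset graph, the steps leading to Eq. (13) give

$$
\int G^2G_1z'=F^2\rho\left(\frac1\epsilon+\rho_1+Q_1\right),\qquad Q_1=c-\rho_1+\tfrac3{10}CI_1,
$$
$$
I_1={\rm FP}\!\iint_{z,z'>0,\ Z<M}zz'S_{\rm sp}^2\left[{\rm Re}\int_{Z+iy}^{Z+iZ}\mathcal F(w)\,dw\right]dz\,dz'. \tag{23}
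$$

The quadrature is included in Table I. Its leading edge correction is $-252^{-1}\int z(-2S_b')^3dz$, and it yields $Q_1=0.19(1)$.

When the unperturbed sunset graph acts on $z'^2$ instead of $z'$, Eq. (13) shows that $Q_{\rm sp}$ is lowered by $j_\sigma/18$. With $W=a\rho$, the terms of order $\lambda$ in the Dyson equation are therefore

$$
P(2+2\epsilon)h_1=2W-T, \tag{24}
$$
$$
\begin{aligned}
P(2+4\epsilon)h_2={}&2Wf_1-Th_1+T\left[(a+1)\left(\frac1\epsilon+t_1\right)+aU+Q_{\rm sp}-\frac{j_\sigma}{18}\right]\\
&-2W\left[aX_1+\frac1\epsilon+\rho_1+Q_1\right]-4aTX_2 .
\end{aligned} \tag{25}
$$

Now form $z\partial_z\ln h$ as in Eq. (9). The surface poles in $4\epsilon h_2$ add up to $(T-2W)^2/(8\epsilon)$ and cancel against $2\epsilon h_1^2$. The remaining pole is removed by the renormalization of $u_0$. Subtracting Eq. (21) leaves

$$
\boxed{\frac{\Phi}{\nu_\parallel}=1-\frac73x\epsilon+x\epsilon^2\left[-\frac73B+x\left(\frac{115}{108}+\frac{5\ell}9\right)+(1-x)\left(\frac{10}3Q_1-\frac{13}5J_u+\frac{j_\sigma}{36}\right)\right]+O(\epsilon^3).} \tag{26}
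$$

Using $\nu_\parallel=\frac14+\frac18x\epsilon+\dots$, the perpendicular special transition has $\beta_1-\beta=\frac14+O(\epsilon^2)$ and $\Phi=\frac14-\frac{11}{24}x\epsilon+\dots$. The parallel one has $\beta_1-\beta=O(\epsilon^2)$ and $\Phi=\frac12+O(\epsilon)$ [9]. The two orientations thus remain in different universality classes below $d=9/2$.

## V. The limit $n\to\infty$ in three dimensions

At $n=\infty$ the propagator is that of $p^2+\partial_z^4$ in a self-consistent potential. As in the Bray–Moore solution at a usual critical point [12], I assume that the critical state is scale invariant at large distances. The potential is then $A/z^4$.

Self-consistency makes this potential proportional to $G(0;z,z)-G_b(0)$. By scaling, that difference varies as $z^{5-2d}$, which dominates $z^{-4}$ for $d<9/2$. Its amplitude must therefore vanish.

The solutions near the surface are $z^{3/2+\mu}$, with $(\mu^2-\frac14)(\mu^2-\frac94)+A=0$. A scale-invariant self-adjoint boundary condition selects one square root of each of the two solutions $\mu^2$, counted with multiplicity. The selected exponents $s_j=\frac32+\mu_j$ are real or mutually conjugate, have ${\rm Re}\,s_j>-\frac12$, and satisfy

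$$
\mu_1^2+\mu_2^2=\tfrac52,\qquad A=\mu_1^2\mu_2^2-\tfrac9{16}. \tag{27}
$$

The eigenfunction $\psi(kz)$ of $\partial_z^4+A/z^4$ with eigenvalue $k^4$ is a Fourier kernel of Meijer type [15]. Its Mellin transform is

$$
\tilde\psi(w)=4^{w-1/2}\prod_{j=1,2}\frac{\Gamma[(s_j+w)/4]}{\Gamma[(s_j+1-w)/4]} .
$$

Indeed, the recursion $\tilde\psi(w+4)=[P(-w)+A]\,\tilde\psi(w)$ is the differential equation. The poles give the selected powers at the surface, and $\tilde\psi(w)\tilde\psi(1-w)=1$ expresses normalization and completeness.

With $\alpha=(d-3)/2$, integration over $p$ gives

$$
G(0;z,z)=\frac{\Gamma(-\alpha)}{(4\pi)^{1+\alpha}}\int_0^\infty dk\,k^{4\alpha}\psi(kz)^2 .
$$

For ${\rm Re}\,s_j>0$ and $\alpha$ slightly below $-1/4$ this converges, and the Mellin–Parseval formula applies. Continuing past $\alpha=-1/4$ amounts to subtracting the bulk term. With $b_j=(2s_j+1)/8$, the result for $|\alpha|<1/4$ is

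$$
G(0;z,z)-G_b(0)=\frac{\Gamma(-\alpha)\,(4/z)^{1+4\alpha}}{\pi(4\pi)^{1+\alpha}}\int_0^\infty d\theta\left[\prod_{j,\pm}\frac{\Gamma(b_j+\frac\alpha2\pm i\theta)}{\Gamma(b_j-\frac\alpha2\pm i\theta)}-\theta^{4\alpha}\right].
$$

By analyticity in the exponents it holds whenever ${\rm Re}(b_j+\alpha/2)>0$.

As $\alpha\to0$, the bracket becomes $\alpha\left[\sum_{j,\pm}(\ln\Gamma)'(b_j\pm i\theta)-4\ln\theta\right]$. This is a total derivative, and Stirling's formula gives its integral as $\alpha\pi\sum_j(b_j-\frac12)$. In three dimensions, therefore,

$$
G(0;z,z)-G_b(0)=-\frac{\mu_1+\mu_2}{4\pi z}. \tag{28}
$$

For the two boundary conditions (2) this gives $-1/(2\pi z)$ and $-1/(4\pi z)$, as does direct integration of Eq. (4).

Self-consistency requires $\mu_2=-\mu_1$, and Eq. (27) then forces $\mu_j=\mp\sqrt5/2$ and $A=1$. At this value of $A$ the two solutions $\mu^2$ coincide, so the choice of opposite signs is admissible. The scale-invariant solution is thus unique. It describes the ordinary transition, since a two-dimensional surface with continuous symmetry cannot order by itself.

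The bulk exponents are $\beta=1/2$, $\gamma=4$ and $\nu_\parallel=1$, so Eq. (3) gives

$$
\boxed{s=\frac{3-\sqrt5}2,\qquad\beta_1=2-\frac{\sqrt5}2,\qquad\gamma_1=\frac{5+\sqrt5}2,\qquad\gamma_{11}=\sqrt5 .} \tag{29}
$$

The surface exponents are irrational although the bulk ones are rational. The local susceptibility $\chi_{11}$ diverges even at this ordinary transition.

## VI. Conclusion and outlook

For a surface perpendicular to the axial direction, Eqs. (3), (15), (21) and (26) give $\beta_1$, $\gamma_1$ and $\gamma_{11}$ at both transitions, and the crossover exponent, to order $\epsilon^2$. Equation (29) adds exact values in three dimensions at $n=\infty$. Table II collects the series for the ANNNI model.

At the ordinary transition, direct summation at $\epsilon=3/2$ gives $\beta_1=0.31$ at first order and $0.63$ at second order. The simulations gave $0.618(5)$ [7]. The $[1/1]$ and $[0/2]$ Padé approximants are $0.53$ and $0.54$, so the extrapolation is uncertain by at least $0.1$.

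The susceptibility exponents agree less well, but no set obeying scaling could match all the simulated values. Equation (3) requires $2\beta_1+\gamma_{11}=2\beta+\gamma-\nu_\parallel$. The numbers quoted in Ref. [7] give $1.18(2)$ for the left side and $1.49(3)$ for the right side. This suggests sizeable corrections to scaling in the data for this orientation.

At the special transition, the expansion answers the question of Ref. [7] near $d=9/2$: the exponents depend on the orientation. It does not give reliable numbers in three dimensions. The summed $\beta_1$ lies well above the simulated value, and the truncated series for $\Phi$ vanishes already near $\epsilon=1$. A finite-size scaling study of the ANNNI special point, including a measurement of $\Phi$, would show how much of the difference between the orientations remains at $d=3$. Equation (29) also provides the starting point for a $1/n$ expansion directly in that dimension.

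## Tables

**Table I.** Trapezoidal sums at fixed $Z=z+z'$ for the integrals in Eqs. (13) and (23). The tail is the finite part of the sum over $Z>12$.

| $Z$ | $I$, ordinary | $I$, special | $I_1$ |
|---|---|---|---|
| 2 | −0.981 | −0.628 | 0.158 |
| 3 | −2.047 | −0.301 | 0.427 |
| 4 | −3.877 | 0.535 | 0.711 |
| 5 | −3.289 | 0.696 | 0.566 |
| 6 | −3.810 | 0.639 | 0.572 |
| 7 | −3.092 | 0.489 | 0.453 |
| 8 | −3.338 | 0.446 | 0.452 |
| 9 | −2.750 | 0.368 | 0.372 |
| 10 | −2.861 | 0.350 | 0.371 |
| 11 | −2.403 | 0.298 | 0.314 |
| 12 | −2.465 | 0.290 | 0.313 |
| tail | 77.730 | −8.543 | −9.546 |
| edges | −0.026 | −0.019 | −0.007 |
| total | 46.79 | −5.38 | −4.84 |

**Table II.** Surface exponents for $n=1$ and a perpendicular surface, using the bulk series of Ref. [4]. OT: ordinary transition. SP: special transition.

| | Series | Sum at $\epsilon=3/2$ | Monte Carlo [7] |
|---|---|---|---|
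| OT, $\beta_1$ | $1-\frac{11}{24}\epsilon+0.140(3)\epsilon^2$ | 0.63 | 0.618(5) |
| OT, $\gamma_1$ | $\frac12+\frac{11}{24}\epsilon-0.076(3)\epsilon^2$ | 1.02 | 0.84(5) |
| OT, $\gamma_{11}$ | $-\frac14+\frac{17}{24}\epsilon-0.234(5)\epsilon^2$ | 0.29 | −0.06(2) |
| SP, $\beta_1$ | $\frac34-\frac16\epsilon-0.0024\epsilon^2$ | 0.49 | 0.22(2) |
| SP, $\gamma_1$ | $\frac34+\frac16\epsilon+0.0663\epsilon^2$ | 1.15 | 1.28(8) |
| SP, $\gamma_{11}$ | $\frac14+\frac18\epsilon+0.0513\epsilon^2$ | 0.55 | 0.76(5) |
| SP, $\Phi$ | $\frac14-\frac{11}{72}\epsilon-0.085(2)\epsilon^2$ | negative, not usable | not measured |

## References

[1] K. Binder, in *Phase Transitions and Critical Phenomena*, Vol. 8 (Academic, 1983); H. W. Diehl, *ibid.*, Vol. 10 (1986).

[2] R. M. Hornreich, M. Luban, and S. Shtrikman, Phys. Rev. Lett. **35**, 1678 (1975).

[3] W. Selke, Phys. Rep. **170**, 213 (1988).

[4] M. Shpot and H. W. Diehl, Nucl. Phys. B **612**, 340 (2001), cond-mat/0106105.

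[5] M. Pleimling and M. Henkel, Phys. Rev. Lett. **87**, 125702 (2001).

[6] G. Gumbs, Phys. Rev. B **33**, 6500 (1986); K. Binder and H. L. Frisch, Eur. Phys. J. B **10**, 71 (1999); H. L. Frisch, J. C. Kimball, and K. Binder, J. Phys.: Condens. Matter **12**, 29 (2000).

[7] M. Pleimling, Phys. Rev. B **65**, 184406 (2002), cond-mat/0111233.

[8] H. W. Diehl, A. Gerwinski, and S. Rutkevich, Phys. Rev. B **68**, 224428 (2003), cond-mat/0308483.

[9] H. W. Diehl and S. Rutkevich, J. Phys. A **37**, 8575 (2004), cond-mat/0406216.

[10] H. W. Diehl, M. A. Shpot, and P. V. Prudnikov, J. Phys. A **39**, 7927 (2006), cond-mat/0512681.

[11] A. Chalabi *et al.*, arXiv:2211.14335; C. P. Herzog and Y. Zhou, arXiv:2409.11072; Y. Guo and W. Li, arXiv:2504.16844.

[12] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **38**, 735 (1977); J. Phys. A **10**, 1927 (1977).

[13] H. W. Diehl and S. Dietrich, Z. Phys. B **42**, 65 (1981).

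[14] C. Ford, I. Jack, and D. R. T. Jones, Nucl. Phys. B **387**, 373 (1992); A. I. Davydychev and J. B. Tausk, Nucl. Phys. B **397**, 123 (1993).

[15] C. Fox, Trans. Amer. Math. Soc. **98**, 395 (1961).
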